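\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,mdframed,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\DA}{\textsc{Diameter Augmentation}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\operatorname{wt}}

\title{Approximation Schemes for Diameter Augmentation\\ in Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph and let $D$ be a positive integer. In \DA, the task is to add as few edges as possible to $G$ so that its diameter becomes at most $D$. In general graphs, the best approximation ratio is $\Theta(\log n)$ unless $\mathsf{P}=\mathsf{NP}$. Constant ratios were known for trees ($2$ for even $D$ and $2+\eps$ for odd $D$), for outerplanar graphs, and for graphs of treewidth two when $D$ is even. We prove the following.
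\begin{itemize}
\item The problem has a polynomial-time approximation scheme on planar graphs and, more generally, on every proper minor-closed class. The bound $D$ is part of the input and is met exactly. The edges of $G$ may have arbitrary positive integer lengths.
\item Already for $D=4$, the problem is \textsf{NP}-hard on planar graphs and \textsf{APX}-hard on graphs with a single vertex of degree greater than three. In particular, the scheme does not extend to classes excluding a topological minor unless $\mathsf{P}=\mathsf{NP}$.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=(V,E)$ be an undirected graph. Its \emph{diameter} is the largest distance between two of its vertices. For a set $F$ of pairs of vertices, let $G+F$ be the graph obtained by inserting every pair of $F$ as an edge of length one. Chung and Garey~\cite{ChungG84} initiated the study of how far such insertions can lower the diameter. The associated network design problem is the following.

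\begin{mdframed}
\DA\\[2pt]
\textbf{Input:} A graph $G=(V,E)$ and a positive integer $D$.\\
\textbf{Task:} Find a smallest set $F$ of vertex pairs such that $G+F$ has diameter at most $D$.
\end{mdframed}

Schoone, Bodlaender, and van Leeuwen~\cite{SchooneBL87} proved that the problem is \textsf{NP}-hard for $D=3$, and Li, McCormick, and Simchi-Levi~\cite{LiMS92} proved the same for $D=2$. Gao, Hare, and Nastos~\cite{GaoHN13} showed that it is \textsf{W[2]}-hard parameterized by $|F|$. Dodis and Khanna~\cite{DodisK99} gave an $\cO(\log n\log D)$-approximation. Bil\`o, Gual\`a, and Proietti~\cite{BiloGP12} improved the ratio to $\cO(\log n)$, which is asymptotically optimal unless $\mathsf{P}=\mathsf{NP}$.

Better ratios have been obtained on a few tree-like classes. For trees, Chepoi and Vax\`es~\cite{ChepoiV02} gave a $2$-approximation when $D$ is even. For odd $D$, Ishii, Yamamoto, and Nagamochi~\cite{IshiiYN06} obtained ratio $8$, which Chepoi, Estellon, Nouioua, and Vax\`es~\cite{ChepoiENV06} improved to $2+\eps$. Ishii~\cite{Ishii13} gave constant-factor approximations for outerplanar graphs and, when $D$ is even, for graphs of treewidth two. To our knowledge, no constant ratio was known for planar graphs, and no ratio below $2$ was known even for trees.

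Covering a graph by balls, which underlies the algorithms for trees, is much better understood. Bousquet et al.~\cite{BousquetEtAl21} proved that the packing and transversal numbers of balls in minor-free graphs differ by at most a constant factor. Filtser and Le~\cite{FiltserL21} showed that local search is a polynomial-time approximation scheme (PTAS) for covering such a graph by balls of a given radius. This suggests the following question.

\begin{mdframed}
\centering Does \DA admit a PTAS on planar graphs?
\end{mdframed}

The results on balls do not answer it directly, for three reasons. The constraints concern pairs of vertices. A shortest path may use many new edges, and $G+F$ need not exclude any fixed minor. Finally, for odd $D$ the natural solutions contain a large clique~\cite{ChepoiENV06}, so their cost is not linear in the number of balls used.

\subsection{Our Setting, Results, and Methods}

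We allow $G$ to be disconnected and to have positive integer edge lengths, written in binary. New edges have length one and may be parallel to longer edges of $G$. Unweighted graphs are the special case where all lengths are one. Only $G$ is required to exclude a minor; there is no restriction on $G+F$.

\begin{mdframed}
\begin{enumerate}
\item For every fixed $h$ and $\eps>0$, there is a deterministic polynomial-time $(1+\eps)$-approximation for \DA on $K_h$-minor-free graphs (Theorem~\ref{thm:main}). Consequently, $(1+\eps)k$ edges that achieve the best diameter attainable with $k$ edges can be found in polynomial time (Corollary~\ref{cor:budget}).
\item For $D=4$, the problem is \textsf{NP}-hard on unweighted planar graphs and \textsf{APX}-hard on unweighted graphs with no subdivision of $K_5$ (Proposition~\ref{prop:hard}).
\end{enumerate}
\end{mdframed}

Table~\ref{tab:results} compares these ratios with the earlier ones.

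\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cccc}
\hline
$G$ & $D$ & Previous ratio & This paper\\
\hline
Tree & even & $2$ \cite{ChepoiV02} & $1+\eps$\\
Tree & odd & $2+\eps$ \cite{ChepoiENV06} & $1+\eps$\\
Outerplanar & any & $\cO(1)$ \cite{Ishii13} & $1+\eps$\\
Treewidth two & even & $\cO(1)$ \cite{Ishii13} & $1+\eps$\\
Planar, $K_h$-minor-free & any & $\cO(\log n)$ \cite{BiloGP12} & $1+\eps$\\
\hline
\end{tabular}
\caption{Approximation ratios for \DA on unweighted graphs.}\label{tab:results}
\end{table}

Let $F$ be an optimal solution, let $k=|F|$, and let $R=\lfloor D/2\rfloor$. Section~\ref{sec:structure} studies the balls of radius $R$ in $G+F$. After spending $\eps k$ extra centers, we may assume that each of them is a union of a bounded number of balls of $G$. We then construct a small set of \emph{hubs} and group these balls according to the hubs they contain. A group either resembles a sunflower~\cite{ErdosR60}, in that its members rarely overlap outside their common \emph{kernel} of hubs, or can be refined by adding a few more hubs. The refinement stops after a bounded number of rounds, since many disjoint balls with many neighboring hubs would give a dense minor. Similar bounded-depth arguments with common neighborhoods were used in biclique-free graphs by Philip, Raman, and Sikdar~\cite{PhilipRS12} for domination and by Banik et al.~\cite{BanikEtAl25} for dilation augmentation.

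For even $D$ (Section~\ref{sec:even}), there are $\cO(1)$ hubs and the kernels pairwise intersect. We guess them and find the edges at the hubs by local search. For odd $D$ (Section~\ref{sec:odd}), there are $\cO(\sqrt k)$ hubs, too many to guess. We show that the graph on the hubs can be replaced by a blow-up of a graph of constant size, and we place the hubs by a second local search that calls the first as a subroutine.

\paragraph{Notations.}
Throughout, $h\ge3$ is fixed and, except in Section~\ref{sec:hard}, $G$ is $K_h$-minor-free. We write $d$ for the distance in $G$. A \emph{ball} is a set $B(v,\rho)=\{x:d(v,x)\le\rho\}$, where $\rho\ge0$ is an integer. Families of balls may contain repetitions. For a vertex set $P$ of a graph, $\partial P$ is the set of vertices outside $P$ that have a neighbor in $P$. We regard the empty set as connected. We fix an integer $\alpha=\alpha(h)\ge1$ such that every simple $K_h$-minor-free graph with $m$ vertices has at most $\alpha m$ edges~\cite{Mader67}.

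The case $D=1$ is trivial, so we assume $D\ge2$ and put
\[
R=\lfloor D/2\rfloor,\qquad r=R-1 .
\]
When we construct solutions, loops and repeated pairs are discarded.

\section{Balls, Divisions, and Local Search}\label{sec:tools}

This section adapts known tools to the forms that we need.

\begin{proposition}[Bousquet et al.~\cite{BousquetEtAl21}]\label{prop:EP}
There is a constant $\kappa=\kappa(h)$ such that if a family of balls in a $K_h$-minor-free graph has at most $\nu$ pairwise disjoint members, then some set of at most $\kappa\nu$ vertices meets all its members.
\end{proposition}

This is proved in~\cite{BousquetEtAl21} for unweighted graphs and balls of arbitrary radii. For integer lengths, subdivide the edges into unit edges, and replace each subdivision vertex of the resulting transversal by the two ends of its edge. This at most doubles the constant.

The next lemma is the Voronoi construction of Browne and Chang~\cite{BrowneC26}; see also~\cite{BousquetEtAl21,FiltserL21}. For a family $\cB$ of balls, let $\cB_x$ consist of its members that contain $x$.

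\begin{lemma}\label{lem:support}
For every finite family $\cB$ of balls of $G$, there is a $K_h$-minor-free graph $J$ with vertex set $\cB$ in which every set $\cB_x$ is connected. Moreover, if $xx'\in E$ and both $\cB_x$ and $\cB_{x'}$ are nonempty, then $\cB_x\cup\cB_{x'}$ is connected in $J$.
\end{lemma}

\begin{proof}
Let $L$ be an integer larger than every radius. For each $B=B(y,\rho)$ in $\cB$, attach a new leaf $s_B$ to $y$ by an edge of length $L-\rho$. This creates no $K_h$ minor, and a vertex $x\in V$ lies in $B$ if and only if $d(x,s_B)\le L$. Assign every vertex that can reach a new leaf to a nearest one, breaking ties by a fixed order. The resulting cells are connected. Contract them, and delete the unassigned vertices, to obtain $J$.

Let $x\in B$, and let $y$ lie on a shortest path from $x$ to $s_B$. If $y$ is assigned to $s_{B_1}$, then
\[
d(x,s_{B_1})\le d(x,y)+d(y,s_B)\le L,
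\]
so $B_1\in\cB_x$. Hence the path gives a walk within $\cB_x$ from the cell of $x$ to $B$. This proves the first claim. The second follows because the cells of adjacent vertices are equal or adjacent.
\end{proof}

We call $J$ the \emph{support} of $\cB$. The following consequence is a weighted version of the Clarkson--Shor argument~\cite{ClarksonS89}, which was applied to balls in~\cite{BousquetEtAl21}.

\begin{lemma}\label{lem:density}
Give the balls of a finite family nonnegative rational weights $\mu$ of total $m$, and call $\mu(\cB_x)$ the \emph{load} of $x$. Let $p>0$ be rational. Call an ordered pair $(B_1,B_2)$ \emph{close} if some $x\in B_1$ and $x'\in B_2$, both of load at most $p$, are equal or adjacent. Then the sum of $\mu(B_1)\mu(B_2)$ over the close pairs is at most $11\alpha pm$.
\end{lemma}

\begin{proof}
Choose a positive integer $z$ for which $zp$ and all $z\mu(B)$ are integers. Replace each $B$ by $z\mu(B)$ copies, and keep each copy independently with probability $q=1/(2pz)$.

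Consider two distinct copies that come from a close pair with witnesses $x,x'$. At most $1/q$ copies contain $x$ or $x'$. With probability at least $q^2(1-q)^{1/q-1}\ge q^2/e$, our two copies are the only ones among them that are kept. They are then adjacent in the support of the kept copies. The support has at most $\alpha qzm$ edges in expectation, so there are at most $e\alpha zm/q=2e\alpha pmz^2$ such unordered pairs. Counting ordered pairs and allowing equal copies gives at most $4e\alpha pmz^2+zm$. Divide by $z^2$ and let $z$ tend to infinity.
\end{proof}

We also need Frederickson's divisions~\cite{Frederickson87} for graphs with vertex weights. We derive them from a theorem of Demaine, Hajiaghayi, and Kawarabayashi~\cite{DemaineHK05}: for every $a\ge2$, the vertices of a $K_h$-minor-free graph can be partitioned into $a$ sets such that deleting any one of them leaves treewidth $\cO_h(a)$.

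\begin{lemma}\label{lem:division}
For every $\delta\in(0,1)$ there is an integer $b=b(h,\delta)$ with the following property. Let $J$ be $K_h$-minor-free, with vertex weights in $(0,w]$ of total $M$. Then $V(J)$ can be partitioned into a set $S$ and nonempty \emph{parts} such that every part $P$ satisfies $\partial P\subseteq S$ and $\wt(P\cup\partial P)\le bw$, and
\[
\wt(S)+\sum_P\wt(\partial P)\le\delta M .
\]
\end{lemma}

\begin{proof}
Scale the weights so that $w=1$. Let $X\subseteq V(J)$ have weight $x>b$. Apply the cited theorem to $J[X]$ with $a=\lceil\sqrt x\rceil$ and delete the lightest set. Then delete a bag of an optimal tree decomposition so that every remaining component has weight at most $x/2$. The deleted weight is at most $C\sqrt x$, where $C=C(h)$. Arrange the components into two sides of weight at most $2x/3$ each, and add the deleted vertices to both sides. For large $b$, the two resulting sets have weight at most $3x/4$ each and at most $x(1+C/\sqrt x)$ in total. Every edge of $J[X]$ lies within one of them.

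Start with $V(J)$ and split recursively until all sets have weight at most $b$. For large $b$, the final sets have total weight at most
\[
M\prod_{j\ge0}\Bigl(1+\frac{C}{\sqrt{b(4/3)^j}}\Bigr)\le\Bigl(1+\frac\delta3\Bigr)M .
\]
Let $S$ consist of the vertices that lie in more than one final set. The parts are the nonempty sets $X\setminus S$ with $X$ final. Since $\partial(X\setminus S)\subseteq X\cap S$, we have $\wt(S)\le\delta M/3$ and $\sum_P\wt(\partial P)\le2\delta M/3$.
\end{proof}

A \emph{local covering instance} consists of $G$, the radius $r$, a nonempty set $\Lambda$ of labels, and a polynomial-time test of whether a set $A\subseteq V\times\Lambda$ \emph{serves} a vertex $v$. The test must depend only on $A\cap(B(v,r)\times\Lambda)$, be monotone in $A$, and succeed whenever $\{a\}\times\Lambda\subseteq A$ for some $a\in B(v,r)$. The set $A$ is \emph{feasible} if it serves every vertex.

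The next proof follows the exchange method of~\cite{MustafaR10,ChanH12,FiltserL21}. We measure the error relative to a reference set $A_0$, which will matter in Section~\ref{sec:tokens}.

\begin{lemma}\label{lem:local}
Fix an integer $q$ and $\beta>0$. Given a local covering instance with $|\Lambda|\le q$ and a set $A_0\subseteq V\times\Lambda$, we can find in polynomial time a feasible set $A$ such that every feasible set $A^*$ satisfies
\[
|A|\le|A^*|+\beta\,|A^*\triangle A_0| .
\]
\end{lemma}

\begin{proof}
Let $\theta=1/\lceil2/\beta\rceil$, $\delta=\theta/(2q)$, and $b=b(h,\delta)$. Put $\psi(A)=|A|+\theta|A\triangle A_0|$. Up to an additive constant, $\psi(A)$ equals the total cost $\omega(A)$, where elements of $A_0$ cost $1-\theta$ and all other elements cost $1+\theta$. Start with $A=V\times\Lambda$. While changing at most $qb$ elements gives a feasible set with smaller $\psi$, make such a change. Each change lowers $\psi$ by at least $\theta$, so the running time is polynomial.

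Let $A$ be the final set. Associate the ball $B(a,r)$ with each $(a,i)\in A\triangle A^*$, and apply Lemma~\ref{lem:division} with unit weights to the support of these balls. For a part $P$, let
\[
A_P=(A\setminus P)\cup(A^*\cap P)\cup\bigcup_{(a,i)\in\partial P}(\{a\}\times\Lambda).
\]
This set is feasible. Indeed, the elements of $A\triangle A^*$ whose balls contain a given vertex $v$ form a connected set. If it avoids $P$, then $A_P$ contains all elements of $A$ in $B(v,r)\times\Lambda$. If it lies within $P$, then $A_P$ contains all elements of $A^*$ in $B(v,r)\times\Lambda$. Otherwise it meets $\partial P$, and some vertex of $B(v,r)$ receives every label.

Since $|A_P\triangle A|\le qb$, local optimality gives $\omega(A\cap P)\le\omega(A^*\cap P)+2q|\partial P|$. Summing over the parts,
\[
\psi(A)-\psi(A^*)\le2|S|+2q\sum_P|\partial P|\le\theta|A\triangle A^*|\le\theta|A\triangle A_0|+\theta|A^*\triangle A_0| .
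\]
Therefore $|A|\le|A^*|+2\theta|A^*\triangle A_0|$.
\end{proof}

\section{Structure of an Optimal Solution}\label{sec:structure}

\begin{mdframed}
Fix $\eps\in(0,1)$ and an optimal solution $F$, and let $k=|F|\ge1$. We write $d'$ and $B'(v,\rho)$ for distances and balls in $G'=G+F$, and abbreviate $B'(v)=B'(v,R)$. From now on, constants hidden in $\cO(\cdot)$ depend only on $h$ and $\eps$. The objects constructed in this section are used only in the analysis.
\end{mdframed}

We first express the diameter bound in terms of the sets $B'(v)$.

\begin{observation}\label{obs:meet}
For all $u,v\in V$, there are $x\in B'(u)$ and $x'\in B'(v)$ that are equal or adjacent in $G'$. If $D$ is even, they can be chosen so that either $x=x'$, or $xx'\in E$ and $d'(u,x),d'(v,x')\le r$.
\end{observation}

\begin{proof}
On a shortest path from $u$ to $v$ in $G'$, let $x$ be the last vertex in $B'(u)$. If $x\in B'(v)$, take $x'=x$. Otherwise let $x'$ be the next vertex. Then $d'(x',v)\le D-R-1\le R$. If $D=2R$, then $d'(x',v)\le r$, and $x\notin B'(v)$ forces $d'(u,x)\le r$. In that case the edge $xx'$ has length at least two, so it belongs to $G$.
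\end{proof}

\subsection{Bounding the Number of Pieces}

\begin{lemma}\label{lem:pieces}
There are an integer $c=\cO(1)$ and a set $N_0\subseteq V$ with $|N_0|\le\eps k$ such that the following holds. If $d'(v,N_0)>r$, then $B'(v)$ is a union of at most $c$ balls of $G$ of the form $B(y,R-d'(v,y))$, one of which is $B(v,R)$.
\end{lemma}

\begin{proof}
Choose a positive integer $s$ with $2\kappa/s^2+2/s+2e^{-s}\le\eps$. Call a vertex set \emph{heavy} if the $F$-degrees of its vertices sum to at least $s^2$. There are at most $2k/s^2$ pairwise disjoint heavy sets. By Proposition~\ref{prop:EP}, at most $2\kappa k/s^2$ vertices meet all heavy balls of $G$. Put these vertices into $N_0$.

For each endpoint $a$ of an edge of $F$, let $Q_a$ be the smallest heavy ball of $G'$ centered at $a$, if there is one. Select every vertex $x$ independently with probability $\min\{1,\deg_F(x)/s\}$. A given $Q_a$ is missed with probability at most $e^{-s}$, and in that case we also select $a$. For some outcome, at most $2k/s+2ke^{-s}$ vertices are selected. Add them to $N_0$. Now $|N_0|\le\eps k$, and $N_0$ also meets every heavy ball of $G'$ centered at an endpoint.

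Suppose that $d'(v,N_0)>r$. Then $B(v,r)$ is not heavy, so it contains fewer than $s^2$ endpoints. Every endpoint in $B'(v,r)$ lies in $B'(a,r-d(v,a))$ for some endpoint $a\in B(v,r)$: take the first endpoint on a shortest path from $v$. These balls are contained in $B'(v,r)$, so they avoid $N_0$ and are not heavy. Thus the $F$-degrees in $B'(v,r)$ sum to less than $s^4$.

Finally, consider the last edge of $F$ on a shortest path from $v$ to a vertex of $B'(v)$. This shows that $B'(v)$ is the union of $B(v,R)$ and the balls $B(y,R-d'(v,y))$, where $y$ ranges over the $F$-neighbors of vertices in $B'(v,r)$. We may take $c=s^4$.
\end{proof}

Call $v$ \emph{light} if $d'(v,N_0)>r$, and call the balls given by Lemma~\ref{lem:pieces} its \emph{pieces}. We will use the following property twice.
\begin{equation}\label{eq:rim}
\text{If $d'(v,H)>r$ and $B(y,\rho)$ is a piece of $v$, then $d(y,x)=\rho$ for all $x\in H\cap B(y,\rho)$.}
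\end{equation}

\begin{observation}\label{obs:density}
Give the light vertices nonnegative rational weights $\mu$ of total $m$, and define the load of $x$ as $\mu(\{v:x\in B'(v)\})$. Let $p>0$ be rational. Consider the ordered pairs $(u,v)$ for which some $x\in B'(u)$ and $x'\in B'(v)$, both of load at most $p$, are equal or adjacent in $G$. The sum of $\mu(u)\mu(v)$ over these pairs is at most $11\alpha c^2pm$.
\end{observation}

\begin{proof}
Give every piece of $v$ the weight $\mu(v)$. This multiplies the total weight and the loads by at most $c$. Apply Lemma~\ref{lem:density}.
\end{proof}

\subsection{Hubs and Kernels}

The \emph{trace} of $v$ on a set $H$ is $B'(v)\cap H$. The next lemma controls the sizes and the number of traces.

\begin{lemma}\label{lem:traces}
Let $H\subseteq V$.
\begin{enumerate}
\item[(a)] There is a set $Z(H)$ of at most $\kappa|H|$ vertices such that, for every light $v$ with $d'(v,H\cup Z(H))>r$, each piece of $v$ contains at most $2\alpha$ vertices of $H$.
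\item[(b)] There are $\cO(|H|)$ distinct nonempty sets $B(v,R)\cap H$ of size at most $2\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the balls of $G$ that avoid $H$ and have more than $2\alpha$ neighbors in $H$. Contracting $p$ disjoint such balls gives a minor with $p+|H|$ vertices and at least $2\alpha p$ edges, so $p\le|H|$. By Proposition~\ref{prop:EP}, some set $Z(H)$ of at most $\kappa|H|$ vertices meets them all. Suppose that a piece $B(y,\rho)$ of $v$ contains more than $2\alpha$ vertices of $H$. Then $\rho\ge1$, and by~\eqref{eq:rim} the ball $B(y,\rho-1)$ is one of the balls considered. It is contained in $B'(v,r)$, which contradicts $d'(v,Z(H))>r$.

(b) Join two vertices of $H$ if they lie in a common set of this kind. For $H'\subseteq H$, apply Lemma~\ref{lem:density} to the balls $B(x,R)$, $x\in H'$, with unit weights and $p=2\alpha$. It shows that $H'$ induces a graph of average degree at most $22\alpha^2$. So our graph is $22\alpha^2$-degenerate and has at most $2^{22\alpha^2}|H|$ nonempty cliques. Each set to be counted is such a clique.
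\end{proof}

The following lemma performs one round of refinement.

\begin{lemma}\label{lem:round}
Let $H\subseteq V$, and let $\eta>0$ be rational. Let $U$ be a set of light vertices $v$ with $d'(v,H)>r$, partitioned into $m$ classes. We can designate some classes as \emph{spread}, choose a rational probability distribution $\mu_X$ on each spread class $X$, and choose $H^+\subseteq V\setminus H$ with $|H^+|\le\kappa cm/\eta$, such that
\begin{enumerate}
\item[(a)] every $x\notin H$ satisfies $\sum_{X\text{ spread}}\Pr_{v\sim\mu_X}[x\in B'(v)]\le\eta$, and
\item[(b)] $B'(v)$ meets $H^+$ for every $v\in U$ whose class is not spread.
\end{enumerate}
\end{lemma}

\begin{proof}
Maximize $\mu(U)$ over the nonnegative weightings $\mu$ of $U$ in which every class has weight at most $1$ and every $x\notin H$ has load at most $\eta$. The dual linear program minimizes $\sum_Xy_X+\eta\sum_{x\notin H}z_x$ over $y,z\ge0$, subject to
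\[
y_X+\sum_{x\in B'(v)\setminus H}z_x\ge1\qquad\text{for every class $X$ and every $v\in X$.}
\]
Take rational optimal solutions. Their value is at most $m$, so $\sum_xz_x\le m/\eta$. Call $X$ spread if $\mu(X)=1$, and let $\mu_X$ be the restriction of $\mu$ to $X$. This gives (a).

If $X$ is not spread, then $y_X=0$ by complementary slackness. Hence every $v\in X$ has a piece $B$ such that $B\setminus H$ has $z$-weight at least $1/c$. By~\eqref{eq:rim}, the nonempty set $B\setminus H$ is a ball of $G-H$. At most $cm/\eta$ of these balls are pairwise disjoint. Proposition~\ref{prop:EP}, applied to $G-H$, gives $H^+$.
\end{proof}

Put $\tau=2\alpha c$. Put $\ell=1$ if $D$ is even and $\ell=\lceil\sqrt k\rceil$ if $D$ is odd. A vertex $v$ is \emph{settled} by a pair $(N,H)$ of vertex sets if
\begin{itemize}
\item $d'(v,N\cup H)\le r$, or
\item $D$ is odd, and some path in $G'$ of length at most $R$ from $H$ to $v$ uses an edge of $F$.
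\end{itemize}
A settled vertex remains settled when $N$ and $H$ grow.

\begin{lemma}\label{lem:kernels}
Let $\eta\in(0,1)$ be a rational number depending only on $h$ and $\eps$. There are a set $N\subseteq V$, a nonempty set $H\subseteq V$ of \emph{hubs}, a family $\cK$ of nonempty subsets of $H$ called \emph{kernels}, and for each $K\in\cK$ a rational probability distribution $\mu_K$ on the light vertices, such that:
\begin{enumerate}
\item[(i)] $|H|,|\cK|=\cO(\ell)$, $|N|\le\eps k+\cO(\ell)$, and every kernel has at most $\tau$ vertices;
\item[(ii)] every vertex $v$ not settled by $(N,H)$ has a kernel $K\subseteq B'(v)$ with $|K\cap B(v,R)|\le2\alpha$;
\item[(iii)] $d'(u,x)=R$ whenever $x\in K$ and $\mu_K(u)>0$;
\item[(iv)] every $x\in V$ satisfies $\sum_{K\in\cK:\,x\notin K}\Pr_{u\sim\mu_K}[x\in B'(u)]\le\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first find a nonempty set $H_1$ of $\cO(\ell)$ vertices that meets $B'(v)$ for every light $v$. Apply Lemma~\ref{lem:round} with $H=\emptyset$, with all light vertices in one class, and with parameter $\eta_0=1/(24\alpha c^2\ell)$. Suppose that this class is spread, and draw $u,v$ independently from its distribution. By Observation~\ref{obs:density}, the sets $B'(u)$ and $B'(v)$ intersect or are joined by an edge of $G$ with probability at most $11/24$. For even $D$, this contradicts Observation~\ref{obs:meet}. For odd $D$, they are joined by an edge of $F$ with probability at most $2k\eta_0^2<1/2$, and we get the same contradiction. So the class is not spread, and we take $H_1$ to be $H^+$ together with an arbitrary vertex.

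We now run rounds $j=1,2,\dots$. Initially no vertex is \emph{finished}. In round $j$, put $N_j=N_{j-1}\cup Z(H_j)$. Let $U_j$ be the set of vertices that are neither finished nor settled by $(N_j,H_j)$. These vertices are light. If $U_j$ is empty, stop with $N=N_j$ and $H=H_j$.

Otherwise, partition $U_j$ according to the traces on $H_j$, and apply Lemma~\ref{lem:round} to $H_j$ with parameter $\eta/\tau$. For each spread class, make its trace a kernel with the distribution of that class, and declare its vertices finished. If the trace is already a kernel, keep the earlier distribution. Put $H_{j+1}=H_j\cup H^+$.

By induction, every $v\in U_j$ has a trace of size at least $j$ on $H_j$. By Lemma~\ref{lem:traces}(a), this trace has size at most $\tau$. Hence $U_j$ is nonempty in at most $\tau$ rounds.

Suppose that $|H_j|=\cO(\ell)$. For even $D$, there are at most $2^{|H_j|}=\cO(1)$ classes in round $j$. For odd $D$, the trace of an unsettled vertex $v$ is $B(v,R)\cap H_j$, so both parts of Lemma~\ref{lem:traces} together give $\cO(\ell)$ classes. In either case $|H_{j+1}|=\cO(\ell)$. As the number of rounds is bounded, (i) follows.

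A vertex that is not settled at the end was finished in some round, and its trace in that round is the kernel required in (ii). Property (iii) holds because $d'(u,H_j)>r$ for all $u\in U_j$. For (iv), consider the kernels created in round $j$ that do not contain $x$. If $x\in H_j$, they contribute zero, because they are exact traces on $H_j$. If $x\notin H_j$, they contribute at most $\eta/\tau$. Summing over the rounds gives (iv).
\end{proof}

To avoid losing a factor of two, we will keep only one end of each edge of $F$, as is usual in single-source versions of the problem (see, e.g.,~\cite{DemaineZ10}). Given $N$ and $H$, put $\varphi(x)=d'(x,N\cup H)$. The \emph{head} of an edge of $F$ is its end with the larger value of $\varphi$, with ties broken arbitrarily.

\begin{observation}\label{obs:heads}
Suppose that a shortest path in $G'$ from $N\cup H$ to $v$ uses an edge of $F$, and let $a$ be the head of the last such edge. Then $a$ is the later end of this edge on the path, and $d(a,v)\le\varphi(v)-1$, with equality only if the edge is the first one of the path. In particular, every settled vertex is within distance $r$ in $G$ of $N\cup H$ or of a head.
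\end{observation}

\begin{proof}
The function $\varphi$ strictly increases along the path, and the subpath after $a$ lies in $G$. This proves the first assertion. If $v$ is settled, then either $\varphi(v)\le r$, or $\varphi(v)=R$ and some shortest path from $N\cup H$ to $v$ uses an edge of $F$. The second assertion follows.
\end{proof}

\section{Diameter Augmentation when $D$ is Even}\label{sec:even}

In this section $D=2R$. We apply Lemma~\ref{lem:kernels} with $\eta$ satisfying $(2\tau+22\alpha c^2)\eta<1$.

\begin{lemma}\label{lem:intersect}
Any two kernels intersect.
\end{lemma}

\begin{proof}
Suppose that $K\cap K'=\emptyset$. Draw $u\sim\mu_K$ and $v\sim\mu_{K'}$ independently. By Lemma~\ref{lem:kernels}(iv), the probability that $B'(u)$ meets $K'$ or $B'(v)$ meets $K$ is at most $2\tau\eta$.

If neither happens, take $x,x'$ as in Observation~\ref{obs:meet}. Then $x\notin K'$ and $x'\notin K$. In fact, neither vertex lies in $K\cup K'$. This is immediate if $x=x'$, and otherwise it follows from Lemma~\ref{lem:kernels}(iii). So $x$ and $x'$ have load at most $\eta$ under $\mu_K+\mu_{K'}$. By Observation~\ref{obs:density}, this has probability at most $22\alpha c^2\eta$. The two probabilities sum to less than one, a contradiction.
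\end{proof}

A \emph{hub system} $(W,\cF)$ consists of a nonempty set $W\subseteq V$ and a nonempty family $\cF$ of nonempty subsets of $W$. The family must be closed under taking supersets in $W$, and its members must pairwise intersect. A set $A\subseteq V\times W$ \emph{serves} $v$ if at least one of the following holds:
\begin{enumerate}
\item[(E1)] $d(v,W)\le r$;
\item[(E2)] $d(v,a)\le r-1$ for some $(a,x)\in A$;
\item[(E3)] the set $\{x\in W: d(v,x)\le R,\text{ or }(a,x)\in A\text{ for some }a\in B(v,r)\}$ belongs to $\cF$.
\end{enumerate}
Since $W\in\cF$, this defines a local covering instance with label set $W$.

\begin{observation}\label{obs:evensound}
A feasible set $A$ for a hub system $(W,\cF)$ gives a solution with at most $|A|+|W|^2$ edges.
\end{observation}

\begin{proof}
Add all pairs within $W$, and the edge $ax$ for each $(a,x)\in A$. In the new graph, the vertices of $W$ within distance $R$ of any $v$ form a member of $\cF$; under (E1) or (E2) they form all of $W$. So any two vertices are within distance $R$ of a common vertex.
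\end{proof}

\begin{lemma}\label{lem:evenstructure}
Some hub system with $|W|=\cO(1)$ has a feasible set of size at most $(1+2\alpha\eps)k+\cO(1)$.
\end{lemma}

\begin{proof}
Fix $z\in H$, and let $Y$ consist of $N\cup H$ and all heads. If every vertex is within distance $r$ of $Y$ in $G$, take $W=\{z\}$, $\cF=\{W\}$, and $A=Y\times\{z\}$.

Otherwise, let $d(v_0,Y)>r$. By Observation~\ref{obs:heads}, $v_0$ is not settled. Let $K_0$ be its kernel from Lemma~\ref{lem:kernels}(ii). We have $\varphi(v_0)=R$, and by the same observation no path of length $R$ from $K_0$ to $v_0$ uses an edge of $F$. Thus $K_0\subseteq B(v_0,R)$, and so $|K_0|\le2\alpha$.

Take $W=H$, and let $\cF$ consist of the subsets of $H$ that contain a kernel. This is a hub system by Lemma~\ref{lem:intersect}. Put $N\times K_0$ into $A$. For each edge of $F$ with head $a$ and other end $x$, add $(a,x)$ if $x\in H$, and add $(a,z)$ otherwise. Then $|A|\le k+2\alpha|N|$, which is within the claimed bound. We check that every vertex $v$ is served.

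\begin{description}
\item[Case (i): $\varphi(v)\le r$.] Take a shortest path from $N\cup H$ to $v$. If it uses an edge of $F$, then Observation~\ref{obs:heads} gives (E2). Otherwise $d(v,H)\le r$, which is (E1), or $d(v,N)\le r$, which gives (E3) because $K_0\in\cF$.
\item[Case (ii): $\varphi(v)>r$.] Then $v$ is not settled, so $B'(v)$ contains a kernel $K$, and $\varphi(v)=R$. Assume that (E2) fails. For $x\in K$, take a path of length $R$ from $x$ to $v$ in $G'$. If it avoids $F$, then $d(v,x)\le R$. Otherwise, by Observation~\ref{obs:heads}, its first edge is an edge $xa$ of $F$ with head $a\in B(v,r)$, and $(a,x)\in A$. So the set in (E3) contains $K$.\qedhere
\end{description}
\end{proof}

The algorithm enumerates the $n^{\cO(1)}$ hub systems with $|W|$ bounded as in Lemma~\ref{lem:evenstructure}. It applies Lemma~\ref{lem:local} to each of them, with $A_0=\emptyset$ and $\beta=\eps$. By Observation~\ref{obs:evensound}, the best outcome gives a solution with at most
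\[
(1+\eps)(1+2\alpha\eps)k+\cO(1)
\]
edges. The additive term is at most $\eps k$ once $k$ exceeds a constant, and smaller optima are found by exhaustive search. Since $\alpha$ depends only on $h$, rescaling $\eps$ proves the following.

\begin{theorem}\label{thm:even}
For every fixed $h$, \DA with even $D$ has a PTAS on $K_h$-minor-free graphs.
\end{theorem}

\section{Diameter Augmentation when $D$ is Odd}\label{sec:odd}

In this section $D=2R+1$. We apply Lemma~\ref{lem:kernels} with $\eta$ satisfying $8\eta^2+8\tau\eta\le\eps$. Let $F_H$ be the set of edges of $F$ with both ends in $H$.

\subsection{Joining the Kernels}

Since $|H|=\cO(\sqrt k)$, there is a constant $\delta\in(0,1)$ with $\delta|H|^2\le\eps k$. Take the support of the balls $B(x,R)$, $x\in H$, and identify its vertex set with $H$. Lemma~\ref{lem:division} with unit weights partitions $H$ into a set $S$ with $|S||H|\le\eps k$ and parts of size at most $b=\cO(1)$. Let $\cK'$ be the family of kernels that lie within a single part.

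\begin{observation}\label{obs:part}
If $v$ is not settled, then $B(v,R)$ meets $S$ or contains a member of $\cK'$.
\end{observation}

\begin{proof}
The set $B(v,R)\cap H$ equals $B'(v)\cap H$, so it contains a kernel. It is connected in the support. Hence, if it avoids $S$, it lies within one part.
\end{proof}

\begin{lemma}\label{lem:join}
There is a set $F^+$ of at most $\eps k+\cO(\sqrt k)$ pairs of hubs such that any two members of $\cK'$ in different parts are joined by a pair of $F_H\cup F^+$.
\end{lemma}

\begin{proof}
Let $K,K'\in\cK'$ lie in different parts, and suppose that no edge of $F_H$ joins them. Draw $u\sim\mu_K$ and $v\sim\mu_{K'}$ independently. By Observation~\ref{obs:meet}, at least one of the following events occurs:
\begin{enumerate}
\item[(1)] $B'(u)$ and $B'(v)$ intersect or are joined by an edge of $G$;
\item[(2)] an edge of $F$ joins $B'(u)\setminus K$ to $B'(v)\setminus K'$;
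\item[(3)] an edge of $F$ joins $K$ to $B'(v)\setminus K'$;
\item[(4)] an edge of $F$ joins $K'$ to $B'(u)\setminus K$.
\end{enumerate}
Assign the pair $K,K'$ to an event of probability at least $1/4$. By exchanging $K$ and $K'$, we may assume that this is not event (4).

Every vertex lies in at most $2^b$ members of $\cK'$. By Lemma~\ref{lem:kernels}(iv), all loads under $\sum_{K\in\cK'}\mu_K$ are therefore at most $2^b+1$. By Observation~\ref{obs:density}, the probabilities of event (1), summed over all ordered pairs of members of $\cK'$, total at most $11\alpha c^2(2^b+1)|\cK'|=\cO(\sqrt k)$. The probabilities of event (2) total at most $2k\eta^2$, since each orientation of an edge of $F$ contributes at most $\eta^2$. So at most $8\eta^2k+\cO(\sqrt k)$ pairs are assigned to these two events. For each of them, put one pair joining $K$ and $K'$ into $F^+$.

For event (3), let $p(x,K')$ be the probability that $x$ has an $F$-neighbor in $B'(v)\setminus K'$, where $v\sim\mu_{K'}$. By Lemma~\ref{lem:kernels}(iv),
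\[
\sum_{x\in H}\sum_{K'\in\cK'}p(x,K')\le\sum_{x\in H}\eta\deg_F(x)\le2\eta k .
\]
Whenever $p(x,K')\ge1/(4\tau)$, put a pair joining $x$ to a vertex of $K'$ into $F^+$. This adds at most $8\tau\eta k$ pairs. If $K,K'$ is assigned to event (3), then some $x\in K$ reaches this threshold, because $|K|\le\tau$. So $K$ and $K'$ are joined.
\end{proof}

\subsection{Reducing to a Template of Constant Size}

A \emph{template} consists of the following:
\begin{itemize}
\item a finite set $\Sigma$ of \emph{states}, with a distinguished state $\star$;
\item a symmetric relation $\sim$ on $\Sigma$, with $\star\sim\sigma$ for every $\sigma\in\Sigma$;
\item a family $\cF$ of subsets of $\Sigma$ that contains $\{\star\}$ and is closed under taking supersets, such that for all $X,X'\in\cF$, possibly equal, there are $\sigma\in X$ and $\sigma'\in X'$ with $\sigma\sim\sigma'$.
\end{itemize}
A \emph{placement} $(T,A)$ consists of a set $T\subseteq V\times\Sigma$ of \emph{tokens} and a set $A\subseteq V$ of \emph{centers}. It \emph{serves} $v$ if $d(v,A)\le r$, or if the states of the tokens located in $B(v,R)$ form a member of $\cF$. It is \emph{feasible} if it serves every vertex. Let $t(T)\in\mathbb Z^\Sigma$ count the tokens of each state, and put
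\[
Q(t)=\frac12\sum_{(\sigma,\sigma'):\,\sigma\sim\sigma'}t_\sigma t_{\sigma'} .
\]

\begin{observation}\label{obs:oddsound}
A feasible placement $(T,A)$ gives a solution with at most $|A|+|T|+Q(t(T))$ edges.
\end{observation}

\begin{proof}
Join any two vertices that carry tokens with related states. Also join a fixed vertex $z$ to all centers and to all vertices that carry tokens. Every vertex is now within distance $R+1$ of $z$, and every vertex served by a center is within distance $R$ of $z$. Two vertices served by tokens are within distance $R+1+R$ of each other.
\end{proof}

\begin{lemma}\label{lem:oddstructure}
Some template with $\cO(1)$ states has a feasible placement $(T^*,A^*)$ with $|T^*|=\cO(\sqrt k)$ and
\[
|A^*|+Q(t(T^*))\le(1+4\eps)k+\cO(\sqrt k).
\]
\end{lemma}

\begin{proof}
Number the vertices of each part $P$ by the \emph{positions} $1,\dots,|P|$. The \emph{kind} of $P$ records its size and the position sets of the kernels contained in it. There are $\cO(1)$ kinds. Partition the parts into as few \emph{groups} as possible, each consisting of at most $\lceil\eps k/(b|H|)\rceil$ parts of the same kind. There are at most $\cO(1)+b|H|^2/(\eps k)=\cO(1)$ groups. At most $\eps k+b|H|$ ordered pairs of hubs lie in a common group.

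The states are $\star$ and the pairs (group, position). To form $T^*$, put one token on each hub. A hub in $S$ gets the state $\star$, and any other hub gets its group and position.

Relate $\star$ to every state, and relate any two states of the same group, including equal ones. For each two distinct groups, choose a part $P$ in the first and a part $P'$ in the second with the fewest pairs of $F_H\cup F^+$ between them. Relate position $i$ of the first group to position $j$ of the second if the corresponding vertices of $P$ and $P'$ form such a pair. By the choice of $P$ and $P'$, the number of related token pairs between two groups is at most the number of pairs of $F_H\cup F^+$ between them. Consequently,
\[
Q(t(T^*))\le|S||H|+\tfrac12(\eps k+b|H|)+|F_H|+|F^+|\le|F_H|+3\eps k+\cO(\sqrt k).
\]

Let $\cF$ consist of the sets of states that contain $\star$ or contain all the states of some member of $\cK'$. To see that this is a template, consider two members of $\cK'$. If they lie in the same group, their states are related. Otherwise, the two parts chosen for their groups contain kernels with the same position sets, and these kernels are joined by Lemma~\ref{lem:join}.

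Let $A^*$ consist of $N\cup H$ and all heads. The heads of edges of $F_H$ lie in $H$, so $|A^*|\le k-|F_H|+\eps k+\cO(\sqrt k)$. Settled vertices are served by Observation~\ref{obs:heads}, and all other vertices by Observation~\ref{obs:part}.
\end{proof}

\subsection{Solving Instances with a Fixed Template}\label{sec:tokens}

The function $Q$ need not be convex, but it depends only on a constant number of counts, which we can guess. It remains to minimize the number of centers while nearly respecting these counts. Moving one token may require changing an unbounded number of centers. We therefore recompute the centers after each move, and Lemma~\ref{lem:local} keeps the error proportional to the size of the necessary change.

\begin{lemma}\label{lem:tokens}
Fix $q,C\ge1$ and $\gamma\in(0,1)$. There are a constant $k_0$ and a polynomial-time algorithm with the following property. The algorithm receives $G$, $r$, a template with at most $q$ states, and a vector $t^*\in\{0,\dots,n\}^\Sigma$, and it returns a feasible placement $(T,A)$. Suppose that $k\ge k_0$ and that some feasible placement $(T^*,A^*)$ has $t(T^*)=t^*$, $|T^*|\le C\sqrt k$, and $|A^*|\le Ck$. Then
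\[
|A|\le|A^*|+\gamma k\qquad\text{and}\qquad t(T)_\sigma\le t^*_\sigma+\gamma\sqrt k\quad\text{for all }\sigma\in\Sigma .
\]
\end{lemma}

\begin{proof}
Put $\lambda=\lceil(C+1)/\gamma^2\rceil$, $C_1=3C+\sqrt q+1$, and $\gamma'=\gamma/(2C+2)$. Choose small $\delta,\beta\in(0,1)$, let $b=b(h,\delta)$ be as in Lemma~\ref{lem:division}, and then choose $k_0$, so that
\begin{equation}\label{eq:constants}
C_1\bigl(2\sqrt\lambda\,\delta+2\beta+2\lambda b/\sqrt{k_0}\bigr)\le\gamma' .
\end{equation}
The constants $\delta$ and $b$ are local to this proof. Define
\[
g(t)=\lambda\sum_{\sigma\in\Sigma}\max\{t_\sigma-t^*_\sigma,0\}^2,\qquad\Phi(T,A)=|A|+g(t(T)).
\]

\medskip\noindent\emph{The algorithm.}
Start with $T=\emptyset$ and $A=V$. For a fixed token set $T'$, choosing centers is a local covering instance with a single label. For every $T'$ with $|T'\triangle T|\le b$, including $T'=T$, apply Lemma~\ref{lem:local} with accuracy $\beta$ and reference set $A$ to obtain a feasible placement $(T',A')$. If one of these has smaller $\Phi$, move to it and repeat. Otherwise stop. As $\Phi$ is a nonnegative integer and is initially $n$, the running time is polynomial.

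Let $(T,A)$ be the final placement, and write $t=t(T)$ and $\Phi=\Phi(T,A)$. It suffices to prove
\begin{equation}\label{eq:goal}
\Phi\le|A^*|+\gamma k .
\end{equation}
Indeed, this bounds $|A|$. It also gives $g(t)\le(C+1)k$, so $t_\sigma-t^*_\sigma\le\gamma\sqrt k$ for all $\sigma$.

\medskip\noindent\emph{The exchanges.}
Put $w=\sqrt{\Phi+k}$. The \emph{sites} are the elements of the disjoint union of $T$, $T^*$, $A$, and $A^*$. Give a token at $x$ the ball $B(x,R)$ and weight $w$. Give a center $a$ the ball $B(a,r)$ and weight $1$. By the Cauchy--Schwarz inequality, $|T|\le C\sqrt k+\sqrt{q\Phi}$. Hence the total weight satisfies
\[
M=w(|T|+|T^*|)+|A|+|A^*|\le C_1w^2 .
\]
Apply Lemma~\ref{lem:division} to the support of these balls, obtaining a set $S$ of sites and the parts. For a set $X$ of sites, let $\mathrm{tok}(X)$ and $\mathrm{cen}(X)$ be its numbers of tokens and centers. Write $\bar P=P\cup\partial P$, and note that $\mathrm{tok}(\bar P)\le b$.

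For each part $P$, form a placement $(T_P,A_P)$ from $(T,A)$ as follows. Remove the sites of $(T,A)$ that lie in $P$, and insert the sites of $(T^*,A^*)$ that lie in $P$. Then insert every center of $\partial P$, and insert a token of state $\star$ at the vertex of every token of $\partial P$.

This placement is feasible. The sites whose balls contain a vertex $v$ form a connected set. If it avoids $P$, then $v$ is served as in $(T,A)$. If it lies within $P$, then $v$ is served as in $(T^*,A^*)$. Otherwise it meets $\partial P$, and $v$ is served by an inserted center or by a token of state $\star$.

We have $|T_P\triangle T|\le b$, so the algorithm tried $T_P$ and found no improvement. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:stop}
|A|+g(t)\le|A_P|+\beta|A_P\triangle A|+g(t(T_P)).
\end{equation}

\medskip\noindent\emph{Summing the exchanges.}
Let $e_\star$ be the unit vector of the state $\star$, and put
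\[
u_P=t(T^*\cap P)-t(T\cap P)+\mathrm{tok}(\partial P)\,e_\star .
\]
Then $t(T_P)\le t+u_P$ coordinatewise, and $\|u_P\|_2^2\le b\,\mathrm{tok}(\bar P)$. Let $\pi=\nabla g(t)$. Its entries lie between $0$ and $2\sqrt{\lambda\Phi}\le2\sqrt\lambda\,w$. The function $g$ is nondecreasing and convex, and $g(t+u)\le g(t)+\pi\cdot u+\lambda\|u\|_2^2$ for every $u$. Thus~\eqref{eq:stop} implies
\begin{equation}\label{eq:part}
0\le\pi\cdot u_P+|A^*\cap P|-|A\cap P|+\mathrm{cen}(\partial P)+\beta\,\mathrm{cen}(\bar P)+\lambda b\,\mathrm{tok}(\bar P).
\end{equation}
By convexity, $\pi\cdot(t^*-t)\le g(t^*)-g(t)=-g(t)$. Therefore
\begin{align*}
\sum_P\pi\cdot u_P&\le-g(t)+2\sqrt\lambda\,w\Bigl(\mathrm{tok}(S)+\sum_P\mathrm{tok}(\partial P)\Bigr),\\
\sum_P\bigl(|A^*\cap P|-|A\cap P|+\mathrm{cen}(\partial P)\bigr)&\le|A^*|-|A|+\mathrm{cen}(S)+\sum_P\mathrm{cen}(\partial P).
\end{align*}
By Lemma~\ref{lem:division}, the terms involving $S$ and $\partial P$ on the two right-hand sides total at most $2\sqrt\lambda\,\delta M$. Also $\sum_P\wt(\bar P)\le2M$. Summing~\eqref{eq:part} over all parts, and using~\eqref{eq:constants} and $w\ge\sqrt{k_0}$, we obtain
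\[
\Phi\le|A^*|+\bigl(2\sqrt\lambda\,\delta+2\beta+2\lambda b/w\bigr)M\le|A^*|+\gamma'(\Phi+k).
\]
Since $\gamma'\le1/2$, this gives $\Phi+k\le2(C+1)k$. Substituting this bound into the right-hand side proves~\eqref{eq:goal}.
\end{proof}

Choose constants $q$ and $C$ so that the template and placement of Lemma~\ref{lem:oddstructure} satisfy $|\Sigma|\le q$, $|T^*|\le C\sqrt k$, and $|A^*|\le Ck$. Then choose $\gamma$ with $\gamma+Cq\gamma+q^2\gamma^2\le\eps$. The algorithm enumerates all templates with at most $q$ states and the at most $(n+1)^q$ vectors $t^*$ for each. It applies Lemma~\ref{lem:tokens} to each choice, converts the result by Observation~\ref{obs:oddsound}, and keeps the smallest solution.

For the correct choice and $k\ge k_0$, we have $Q(t(T))\le Q(t^*)+(Cq\gamma+q^2\gamma^2)k$. So the solution has size at most
\[
|A|+|T|+Q(t(T))\le(1+5\eps)k+\cO(\sqrt k).
\]
This is at most $(1+6\eps)k$ once $k$ exceeds a constant. Smaller optima are again found by exhaustive search. Together with Theorem~\ref{thm:even}, this proves our main result.

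\begin{theorem}\label{thm:main}
For every integer $h$ and every $\eps>0$, there is a deterministic polynomial-time algorithm with the following guarantee. Given a $K_h$-minor-free graph $G$ with positive integer edge lengths and a positive integer $D$, it returns a set $F$ such that $G+F$ has diameter at most $D$ and $|F|$ is at most $1+\eps$ times the optimum.
\end{theorem}

\begin{corollary}\label{cor:budget}
Fix $h$ and $\eps>0$. Given a $K_h$-minor-free graph $G$ and an integer $k$, we can find in polynomial time at most $(1+\eps)k$ new edges that give diameter at most $D^*$, where $D^*$ is the smallest diameter attainable with at most $k$ new edges.
\end{corollary}

\begin{proof}
We may assume that $n\ge2$ and that $D^*$ is finite. Then $D^*$ is at most $n$ plus the total edge length of $G$. Call $D$ \emph{accepted} if Theorem~\ref{thm:main} returns at most $(1+\eps)k$ edges for it. Every $D\ge D^*$ is accepted. Binary search finds an accepted $D$ such that $D=1$ or $D-1$ is not accepted. This $D$ is at most $D^*$.
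\end{proof}

\section{Hardness of Diameter Augmentation when $D=4$}\label{sec:hard}

We record the limits of Theorem~\ref{thm:main}, using a variant of the standard reduction from \textsc{Dominating Set}~\cite{LiMS92}. Let $G_0$ be an unweighted graph with $n$ vertices. Let $G$ be the disjoint union of $G_0$ and a tree formed by $2n+1$ paths of length two with a common end $z$.

\begin{lemma}\label{lem:reduction}
The optimum of $(G,4)$ equals the size of a smallest dominating set of $G_0$.
\end{lemma}

\begin{proof}
Joining $z$ to a dominating set of $G_0$ puts every vertex within distance two of $z$. Conversely, let $F$ be an optimal solution, so $|F|\le n$. One of the $2n+1$ paths contains no endpoint of $F$ except possibly $z$. Its leaf can reach $G_0$ only through $z$, so every $v\in V(G_0)$ is within distance two of $z$ in $G+F$.

From each edge of $F$, choose an end farthest from $z$ in $G+F$. A shortest path from $z$ to $v$ uses an edge of $F$. The chosen end of the last such edge lies in $G_0$, and it is equal to $v$ or adjacent to $v$ in $G_0$. So the chosen ends in $G_0$ form a dominating set.
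\end{proof}

\textsc{Dominating Set} is \textsf{NP}-hard on planar graphs~\cite{GareyJ79} and \textsf{APX}-hard on cubic graphs~\cite{AlimontiK00}. If $G_0$ is planar, so is $G$. If $G_0$ is cubic, then $z$ is the only vertex of $G$ of degree greater than three.

\begin{proposition}\label{prop:hard}
For $D=4$, \DA is \textsf{NP}-hard on unweighted planar graphs. It is \textsf{APX}-hard on unweighted graphs with one vertex of degree greater than three, and hence on graphs with no subdivision of $K_5$.
\end{proposition}

\section{Conclusion}

We gave a PTAS for \DA on every proper minor-closed class, without relaxing the diameter bound. Unless $\mathsf P=\mathsf{NP}$, a minor-closed class therefore admits a PTAS exactly when it is not the class of all graphs. The exponent of our running time grows very quickly with $h$ and $1/\eps$, and we have not tried to optimize it. It would be interesting to know how far it can be reduced for planar graphs. Our rerouting arguments also rely on all new edges having the same cost, and we do not know which nonuniform costs still allow an approximation scheme.

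\end{document}
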